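\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Short Proof of Sharp Bounds for Finite BSC-Decomposition of Binary-Input Symmetric-Output Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Li showed that every binary-input symmetric-output channel can be written as a mixture of binary symmetric channels (BSCs) with at most $\ell+1$ crossover probabilities, at a cost in average capacity of at most $(\pi^2\log e)/(48\ell^2)+O(\ell^{-5/2})$ bits. They also showed that the leading constant cannot be lowered.
We give short proofs of both statements in a stronger form: for $\ell\geq3$, the worst-case cost lies between $(\pi^2\log e)/(48(\ell+1)^2)$ and $(\pi^2\log e)/(48(\ell-2)^2)$.
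The main step compares the capacity function with a combination of a semicircle and a parabola. This bounds the interpolation error by a main term plus an exact derivative, which integrates to zero under a random shift of the grid.
\end{abstract}

\section{Introduction}

A \emph{binary-input symmetric-output channel (BISOC)} has input $X\in\{\pm1\}$ and a real output $Y$ whose law is reflected about the origin when the input changes sign.
Conditioning on $|Y|$ turns such a channel into a mixture of binary symmetric channels (BSCs) with the same average capacity~\cite{land,ru}, but the mixture may involve infinitely many crossover probabilities.
Channel simulation~\cite{zl} and polar code construction~\cite{tv} call for finitely many.
One then conditions on another variable $W$, independent of $X$, and pays the \emph{capacity excess} $I(X;Y|W)-I(X;Y)$.

The main theorem of Zhao and Li~\cite[Theorem~8]{zl} states that, for $\ell\geq6$, every BISOC has a decomposition with at most $\ell+1$ crossover probabilities and capacity excess at most
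\begin{equation}\label{eq:zl_upper}
\frac{\pi^2\log e}{48\big(\ell-\frac{7}{10}\sqrt{\ell}-\frac25\big)^2}.
\end{equation}
They also exhibit a BISOC for which, for every $\ell\geq1$, the excess of any such decomposition is at least~\cite[Proposition~9]{zl}
\begin{equation}\label{eq:zl_lower}
\frac{\pi^2\log e}{48\big(\ell+\frac13\ln(\ell+1)+\frac43\big)^2}.
\end{equation}

This paper gives a simpler, self-contained proof of both bounds.
The expressions in parentheses improve to $\ell-2$ in \eqref{eq:zl_upper} and to $\ell+1$ in \eqref{eq:zl_lower}.
Hence the worst-case excess is
\begin{equation*}
\frac{\pi^2\log e}{48\ell^2}+O\Big(\frac1{\ell^3}\Big).
\end{equation*}

As in~\cite{zl}, we interpolate the BSC capacity on a randomly shifted grid in the angle $\theta=\arccos(1-2\alpha)$, where $\alpha$ is the crossover probability.
The new step is the estimate of the interpolation error.
One application of the arithmetic mean--geometric mean (AM--GM) inequality bounds it by the errors for a semicircle and a parabola, both of which are explicit.
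The part of this bound that depends on the position of the interval is a derivative with respect to the shift, so it averages to zero.
The same inequality bounds the maximal error, and that bound drives the converse.

\subsection{Related Work}

\subsubsection{BSC-decomposition}
The closest work is~\cite{zl}, which contains the only earlier proof of \eqref{eq:zl_upper} and \eqref{eq:zl_lower} known to us.
From it we take the reduction to piecewise-linear interpolation (in both directions), the angular grid, the random shift, and the channel used in the converse.
The maximal-error bound in Lemma~\ref{lem:key}(a) is also stated there, with a different proof.

The proof of \eqref{eq:zl_upper} in~\cite{zl} derives two separate error estimates from a Peano kernel representation.
The estimate used for averaging deteriorates near $\theta=0$.
The angles are therefore split into two zones with different step sizes, and the boundary between the zones is optimized.
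The proof of \eqref{eq:zl_lower} uses a third error estimate and an exchange argument that orders the interval lengths.
Here a single estimate, Lemma~\ref{lem:key}, serves for both bounds, and no optimization or reordering is needed.

\subsubsection{Upgrading and quantization}
Splitting an output between two neighboring ones is the upgrading operation of Tal and Vardy~\cite{tv}.
Kartowsky and Tal~\cite{kt} showed that the worst-case cost of upgrading a binary-input channel to $L$ outputs has order $L^{-2}$, and Ordentlich and Tal~\cite{ot} improved the constant in the upper bound.
Mean-preserving random rounding is studied under the name of dual quantization by Pag\`es and Wilbertz~\cite{pw}.
Random grid shifts are familiar from dithering~\cite{roberts}, and averaging over rotations of equally spaced angles appears in Sas's theorem on inscribed polygons~\cite{sas}.
Our converse uses a standard inequality between relative entropy and the Bhattacharyya coefficient (see, e.g.,~\cite{veh}), which we prove where it is needed.

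\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation and the channel models.
Section~\ref{sec:main} describes the construction and states the results, and Section~\ref{sec:conclusion} adds some remarks.
The appendices contain the proofs.
Appendices~\ref{app:quant}--\ref{app:upper} give the main theorem, and Appendix~\ref{app:lower} gives the converse.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We use $\log$ for base $2$, $\ln$ for base $e$, and $[i:j]$ for $\{i,\ldots,j\}$.
Mutual information is in bits and is evaluated with $X\sim\mathrm{Unif}(\{\pm1\})$.
For $s\in[-1,1]$, let
\begin{equation*}
f(s):=\frac{1+s}{2}\ln(1+s)+\frac{1-s}{2}\ln(1-s),
\end{equation*}
with $0\ln0=0$.
This function is even and continuous, and $f''(s)=1/(1-s^2)$ on $(-1,1)$.
For a finite set $T\subseteq[-1,1]$, let $f_T$ be the piecewise-linear interpolant of $f$ at the points of $T$.
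It is convex on $[\min T,\max T]$.

The \emph{chord error} of a function $g$ on $[a,b]$, at $s\in[a,b]$, is
\begin{equation*}
\frac{b-s}{b-a}\,g(a)+\frac{s-a}{b-a}\,g(b)-g(s).
\end{equation*}
It is linear in $g$.
For convex $g$ it is nonnegative, and it does not increase when $[a,b]$ is replaced by a subinterval containing $s$.

\subsection{BISOC and BSC}

\begin{defn}
A channel $P_{Y|X}$ from $\{\pm1\}$ to $\mathbb{R}$ is a \emph{BISOC} if the conditional law of $XY$ given $X=x$ is the same for both values of $x$.
It is a \emph{BSC} with \emph{crossover probability} $\alpha\in[0,1/2]$ and \emph{output coefficient} $\beta\in\mathbb{R}$ if this law is
\begin{equation}\label{eq:bsc}
(1-\alpha)\delta_{\beta}+\alpha\delta_{-\beta},
\end{equation}
where $\delta_y$ is the point mass at $y$.
By convention, $\alpha=1/2$ if $\beta=0$, and $\beta\geq0$ if $\alpha=1/2$.
\end{defn}

The capacity of this BSC is $(\log e)f(1-2\alpha)$.

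\section{Finite BSC-Decomposition}\label{sec:main}

The following definition is that of~\cite{zl}.

\begin{defn}
A \emph{BSC-decomposition} of a BISOC $P_{Y|X}$ is a pair $(P_W,P_{Y|X,W})$ such that $P_{Y|X,W}(\cdot|\cdot,W)$ is almost surely a BSC and has average $P_{Y|X}$ under $W\sim P_W$.
Let $\hat A$ be the crossover probability of this random BSC.
The \emph{cardinality} of the decomposition is the number of points in the support of the law of $\hat A$.
\end{defn}

We take $W$ independent of $X$, so that
\begin{equation}\label{eq:avg}
I(X;Y|W)=(\log e)\,\mathbb{E}[f(1-2\hat A)].
\end{equation}
The choice $W=|Y|$ is called the \emph{canonical} decomposition.
We write its crossover probability as $(1-S)/2$, where $S\in[0,1]$ is a function of $|Y|$.
Rounding $S$ at random to a finite set gives a finite decomposition.
The next lemma is known~\cite{land,zl}, and Appendix~\ref{app:quant} proves it for completeness.

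\begin{lem}\label{lem:quant}
For any BISOC, $W=|Y|$ gives a BSC-decomposition, and $I(X;Y)=(\log e)\mathbb{E}[f(S)]$.
For any finite set $T$ with $\{0,1\}\subseteq T\subseteq[0,1]$, there is a BSC-decomposition of cardinality at most $|T|$ with
\begin{equation*}
I(X;Y|W)-I(X;Y)=(\log e)\,\mathbb{E}[f_T(S)-f(S)].
\end{equation*}
\end{lem}

To choose $T$, write $s=\cos\theta$.
Consider an interval of angles $[m-\Delta/2,m+\Delta/2]\subseteq[0,\pi]$ of length $\Delta>0$.
For $\theta$ in this interval, let $E_\Delta(m,\theta)$ be the chord error of $f$ on
\begin{equation*}
[\cos(m+\Delta/2),\,\cos(m-\Delta/2)]
\end{equation*}
at the point $\cos\theta$.
The estimate we need is the following; it is proved in Appendix~\ref{app:key}.

\begin{lem}\label{lem:key}
(a) For all such $\Delta$, $m$ and $\theta$,
\begin{equation*}
E_\Delta(m,\theta)\leq\frac{\Delta^2}{8}.
\end{equation*}
(b) If $\Delta\leq\theta\leq\pi-\Delta$, then
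\begin{equation*}
\frac1\Delta\int_{\theta-\Delta/2}^{\theta+\Delta/2}E_\Delta(m,\theta)\,dm\leq\frac{\Delta^2}{12}.
\end{equation*}
\end{lem}

Part (a), applied to a fixed grid, recovers~\cite[Theorem~7]{zl}.
Part (b), applied to a shifted grid, gives the main theorem.
Both deductions are in Appendix~\ref{app:upper}.

\begin{thm}[Fixed Grid]\label{thm:fixed}
Let $\ell\geq1$ be an integer.
Every BISOC has a BSC-decomposition of cardinality at most $\ell+1$ with
\begin{equation*}
I(X;Y|W)-I(X;Y)\leq\frac{\pi^2\log e}{32\ell^2}.
\end{equation*}
\end{thm}

\begin{thm}[Shifted Grid]\label{thm:main}
Let $\ell\geq3$ be an integer.
Every BISOC has a BSC-decomposition of cardinality at most $\ell+1$ with
\begin{equation*}
I(X;Y|W)-I(X;Y)\leq\frac{\pi^2\log e}{48(\ell-2)^2}.
\end{equation*}
\end{thm}

For $\ell\geq6$ we have $\sqrt\ell>16/7$, and hence
\begin{equation*}
\ell-2>\ell-\tfrac7{10}\sqrt\ell-\tfrac25>0.
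\end{equation*}
Thus Theorem~\ref{thm:main} implies \eqref{eq:zl_upper} over its whole range.
The next proposition, proved in Appendix~\ref{app:lower}, implies \eqref{eq:zl_lower}.

\begin{prop}\label{prop:lower}
Consider the BISOC with transition density
\begin{equation}\label{eq:hard}
\frac{1+xy}{\pi\sqrt{1-y^2}},\qquad x\in\{\pm1\},\ y\in(-1,1).
\end{equation}
For every integer $\ell\geq1$, each of its BSC-decompositions of cardinality at most $\ell+1$ satisfies
\begin{equation*}
I(X;Y|W)-I(X;Y)\geq\frac{\pi^2\log e}{48(\ell+1)^2}.
\end{equation*}
\end{prop}

\section{Concluding Remarks}\label{sec:conclusion}

The upper and lower bounds now differ by a shift of three in $\ell$, compared with a shift of order $\sqrt\ell$ between \eqref{eq:zl_upper} and \eqref{eq:zl_lower}.
We have not tried to minimize this constant.
Theorem~\ref{thm:main} is better than Theorem~\ref{thm:fixed} for all $\ell\geq11$.

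Our grids include the crossover probabilities $0$ and $1/2$, as the rate analysis of the simulation scheme in~\cite{zl} requires.
Theorem~\ref{thm:main} can therefore replace \eqref{eq:zl_upper} in that analysis.

\section*{AI Statement}
This paper, including its proofs, was written by an AI system.
No step depends on a computer calculation.

\appendices

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

By symmetry, $Z:=XY$ is independent of $X$, and hence so is $|Y|=|Z|$.
Given $|Y|=v$, the variable $Z$ takes values in $\{\pm v\}$ and is still independent of $X$.
The conditional channel is therefore a BSC.
Since $|Y|$ is a function of $Y$ and is independent of $X$, \eqref{eq:avg} gives
\begin{equation*}
I(X;Y)=I(X;Y\,|\,|Y|)=(\log e)\,\mathbb{E}[f(S)].
\end{equation*}

Given $|Y|$, round $S$ at random to one of its two neighbors in $T$, with probabilities chosen so that the result $\hat S$ has conditional mean $S$.
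If $S\in T$, put $\hat S=S$.
Let $W:=(|Y|,\hat S)$, and assign to $W$ the BSC with crossover probability $(1-\hat S)/2$ and the output coefficient of the canonical component.
(If that coefficient is zero, then $\hat S=S=0$, as the convention requires.)

The law \eqref{eq:bsc} is affine in $\alpha$.
Averaging over $\hat S$ therefore returns the canonical component, and averaging further over $|Y|$ returns $P_{Y|X}$.
This is a BSC-decomposition of cardinality at most $|T|$.
By \eqref{eq:avg}, its average capacity is $(\log e)\mathbb{E}[f(\hat S)]=(\log e)\mathbb{E}[f_T(S)]$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

Put $d:=\Delta/2$, $a:=\cos(m+d)$, $b:=\cos(m-d)$ and $t:=\theta-m\in[-d,d]$.
Note that $\sin m>0$.
Define
\begin{equation*}
G:=\cos t-\cos d,\qquad Q:=\frac{(\cos\theta-a)(b-\cos\theta)}{\sin^2m}.
\end{equation*}
Since $G$ is the integral of the sine function over $[|t|,d]$,
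\begin{equation}\label{eq:G}
0\leq G\leq\frac{d^2-t^2}{2}.
\end{equation}

We compare $f$ with
\begin{equation*}
g(s):=-\frac{2\sin m}{3}\sqrt{1-s^2}+\frac{s^2}{6\sin^2m}.
\end{equation*}
By the AM--GM inequality with weights $2/3$ and $1/3$,
\begin{equation*}
g''(s)=\frac23\cdot\frac{\sin m}{(1-s^2)^{3/2}}+\frac13\cdot\frac1{\sin^2m}\geq\frac1{1-s^2}.
\end{equation*}
So $g-f$ is convex on $[-1,1]$, and the chord error of $f$ is at most that of $g$.

The chord error of $s^2$ on $[a,b]$ is $(s-a)(b-s)$.
The chord of the unit circle between the angles $m\pm d$ lies on the line $s\cos m+y\sin m=\cos d$.
Hence the chord error of $-\sqrt{1-s^2}$ at $s=\cos\theta$ is
\begin{equation*}
\sin\theta-\frac{\cos d-\cos\theta\cos m}{\sin m}=\frac{G}{\sin m}.
\end{equation*}
Combining the two, we obtain
\begin{equation}\label{eq:main}
E_\Delta(m,\theta)\leq\frac23\,G+\frac16\,Q.
\end{equation}

The interval $[a,b]$ has midpoint $\cos m\cos d$ and half-length $\sin m\sin d$.
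Expanding $\cos\theta=\cos(m+t)$ gives $\cos\theta-\cos m\cos d=G\cos m-\sin m\sin t$.
Therefore
\begin{equation}\label{eq:Q}
Q=\sin^2d-(G\cot m-\sin t)^2.
\end{equation}

\textbf{Part (a).}
By \eqref{eq:G} and \eqref{eq:Q}, $G\leq d^2/2$ and $Q\leq d^2$.
So \eqref{eq:main} gives $E_\Delta(m,\theta)\leq d^2/2=\Delta^2/8$.

\textbf{Part (b).}
Fix $\theta$ and regard $t$, $G$ and $Q$ as functions of $m\in[\theta-d,\theta+d]$.
By hypothesis this range lies in $[d,\pi-d]$, so \eqref{eq:main} holds throughout it and $\cot m$ is smooth on it.
We have $\partial G/\partial m=\sin t$ and
\begin{equation*}
\sin^2d-\sin^2t=\cos^2t-\cos^2d=2G\cos t-G^2.
\end{equation*}
Expanding the square in \eqref{eq:Q} thus yields
\begin{align*}
Q&=2G\cos t+2G\sin t\cot m-\frac{G^2}{\sin^2m}\\
&=2G\cos t+\frac{\partial}{\partial m}\big(G^2\cot m\big).
\end{align*}
Substituting into \eqref{eq:main} and using $\cos t\leq1$ and \eqref{eq:G},
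\begin{equation*}
E_\Delta(m,\theta)\leq\frac{d^2-t^2}{2}+\frac16\,\frac{\partial}{\partial m}\big(G^2\cot m\big).
\end{equation*}
Since $G=0$ at $m=\theta\pm d$, the derivative integrates to zero.
The average of $(d^2-t^2)/2$ over $t\in[-d,d]$ is $d^2/3=\Delta^2/12$. \hfill$\blacksquare$

\section{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:main}}\label{app:upper}

For Theorem~\ref{thm:fixed}, take $T=\{\cos(j\pi/(2\ell)):j\in[0:\ell]\}$ in Lemma~\ref{lem:quant}, and apply Lemma~\ref{lem:key}(a) with $\Delta=\pi/(2\ell)$.

For Theorem~\ref{thm:main}, let $\Delta:=\pi/(2(\ell-2))$ and $U\sim\mathrm{Unif}([0,\Delta))$.
Let $T(U)$ consist of the cosines of the angles
\begin{equation*}
0,\quad\frac\Delta2,\quad\Delta,\quad\frac\pi2,\quad\text{and}\quad U+j\Delta\ \text{ for } 1\leq j\leq\ell-3.
\end{equation*}
Then $\{0,1\}\subseteq T(U)\subseteq[0,1]$ and $|T(U)|\leq\ell+1$.
The shifted angles are exactly the points of $U+\Delta\mathbb{Z}$ in $[\Delta,\pi/2)$.
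We claim that, for every $\theta\in[0,\pi/2]$,
\begin{equation}\label{eq:claim}
\mathbb{E}_U\big[f_{T(U)}(\cos\theta)-f(\cos\theta)\big]\leq\frac{\Delta^2}{12}.
\end{equation}

If $\theta\leq\Delta$, then $\theta$ lies between consecutive grid angles at distance $\Delta/2$.
By Lemma~\ref{lem:key}(a), the error is at most $\Delta^2/32$.

If $\theta>\Delta$, let $(M-\Delta/2,M+\Delta/2]$ be the cell of $U+\Delta\mathbb{Z}$ that contains $\theta$.
Its midpoint $M$ is uniformly distributed on an interval of length $\Delta$ centered at $\theta$, and its closure lies in $[0,\pi]$ because $\Delta<\theta\leq\pi/2$.
Intersecting the closed cell with $[\Delta,\pi/2]$ gives an interval between consecutive grid angles that contains $\theta$.
Shrinking an interval does not increase the chord error, so the error is at most $E_\Delta(M,\theta)$.
Lemma~\ref{lem:key}(b) now gives \eqref{eq:claim}.

Integrate \eqref{eq:claim} against the law of $\arccos S$ and exchange the two expectations.
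It follows that some value $u$ satisfies
\begin{equation*}
\mathbb{E}\big[f_{T(u)}(S)-f(S)\big]\leq\frac{\Delta^2}{12}=\frac{\pi^2}{48(\ell-2)^2}.
\end{equation*}
Lemma~\ref{lem:quant} with $T=T(u)$ completes the proof. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\textbf{Reduction to interpolation.}
For the channel \eqref{eq:hard}, the angle $\arccos Y$ is uniform on $[0,\pi]$, $\mathbb{E}[X|Y]=Y$, and $S=|Y|$.
Take any decomposition of cardinality at most $\ell+1$, and let $V:=\mathbb{E}[X|Y,W]$.
Since each component is a BSC, $|V|=1-2\hat A$ almost surely.
So $V$ takes values in a set $T\subseteq[-1,1]$ of at most $2\ell+2$ points.
As $\mathbb{E}[V|Y]=Y$ and $Y$ has support $[-1,1]$, the set $T$ contains $\pm1$.
By Jensen's inequality,
\begin{equation*}
\mathbb{E}[f(V)]=\mathbb{E}[f_T(V)]\geq\mathbb{E}[f_T(Y)].
\end{equation*}
Put $F(\theta):=f_T(\cos\theta)-f(\cos\theta)$.
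Since $f$ is even, \eqref{eq:avg} and Lemma~\ref{lem:quant} give
\begin{equation}\label{eq:reduction}
I(X;Y|W)-I(X;Y)\geq\frac{\log e}{\pi}\int_0^\pi F(\theta)\,d\theta.
\end{equation}

Let $0=\theta_0<\cdots<\theta_k=\pi$ be the angles of the points of $T$, so $k\leq2\ell+1$.
Between consecutive points of $T$, the function $f_T-f$ is strictly concave and vanishes at both ends.
Hence $F$ attains its maximum $\varepsilon_j$ on $[\theta_{j-1},\theta_j]$ at an interior point $\phi_j$.
Write $\sigma_j:=\sqrt{8\varepsilon_j}$.

\textbf{Each interval.}
For $0\leq r<\varepsilon_j$, the set of $\theta\in[\theta_{j-1},\theta_j]$ with $F(\theta)\geq r$ is an interval, say of length $w(r)$, and $F=r$ at its endpoints.
On the cosines of this interval, $f_T-r$ is therefore the chord of $f$, and the maximal chord error is $\varepsilon_j-r$.
Lemma~\ref{lem:key}(a) gives $w(r)\geq\sqrt{8(\varepsilon_j-r)}$.
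Thus
\begin{equation}\label{eq:cell}
\int_{\theta_{j-1}}^{\theta_j}F(\theta)\,d\theta=\int_0^{\varepsilon_j}w(r)\,dr\geq\frac{\sigma_j^3}{12}.
\end{equation}

\textbf{Adjacent intervals.}
Let $p_\theta:=(\cos^2(\theta/2),\sin^2(\theta/2))$, and let $D$ denote relative entropy in nats.
The tangent to $f$ at $s^*=\cos\phi_j$ is
\begin{equation*}
s\mapsto\frac{1+s}{2}\ln(1+s^*)+\frac{1-s}{2}\ln(1-s^*).
\end{equation*}
So at $s=\cos\theta$, the function $f$ exceeds this tangent by $D(p_\theta\|p_{\phi_j})$.
The $j$th chord is this tangent raised by $\varepsilon_j$, and it meets $f$ at both endpoints.
Consequently,
\begin{equation*}
\varepsilon_j=D(p_{\theta_{j-1}}\|p_{\phi_j})=D(p_{\theta_j}\|p_{\phi_j}).
\end{equation*}

Set $\phi_0:=0$, $\phi_{k+1}:=\pi$, and $\varepsilon_j:=\sigma_j:=0$ for $j\in\{0,k+1\}$.
For $j\in[0:k]$, let $\eta_j:=\phi_{j+1}-\phi_j\in(0,\pi)$.
Jensen's inequality gives, for probability vectors $p$, $q$ and $q'$,
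\begin{align*}
D(p\|q)+D(p\|q')&=-2\sum_{i:p_i>0}p_i\ln\frac{\sqrt{q_iq_i'}}{p_i}\\
&\geq-2\ln\sum_i\sqrt{q_iq_i'}.
\end{align*}
Taking $p=p_{\theta_j}$, $q=p_{\phi_j}$ and $q'=p_{\phi_{j+1}}$, we get
\begin{equation*}
\varepsilon_j+\varepsilon_{j+1}\geq-2\ln\cos\frac{\eta_j}{2}\geq\frac{\eta_j^2}{4},\qquad j\in[0:k].
\end{equation*}
That is, $\eta_j^2\leq(\sigma_j^2+\sigma_{j+1}^2)/2$.
By the power mean inequality, $\eta_j^3\leq(\sigma_j^3+\sigma_{j+1}^3)/2$.
Summing over $j$, and using $\sum_{j=0}^k\eta_j=\pi$ and the convexity of the cube,
\begin{equation*}
\sum_{j=1}^k\sigma_j^3\geq\sum_{j=0}^k\eta_j^3\geq\frac{\pi^3}{(k+1)^2}\geq\frac{\pi^3}{4(\ell+1)^2}.
\end{equation*}
With \eqref{eq:reduction} and \eqref{eq:cell}, this proves the proposition. \hfill$\blacksquare$

\end{document}
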